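\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{statement}{Statement}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\large An elementary proof of the absence of exponentially localized solitons for the Novikov--Veselov equation at nonzero energy
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract.} Kazeykina and Novikov proved that the Novikov--Veselov equation at negative energy has no exponentially localized solitons. We give a short self-contained proof which replaces inverse scattering by linear ordinary differential equations. It applies to positive energy without change.

\section{Introduction}

The subject of this note is the Novikov--Veselov equation\footnote{In the arXiv version of \cite{KN} the right-hand side of the second equation is misprinted as $-3\partial_z w$; compare \cite{N1}, \cite{K}.}
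\begin{equation}
\label{NV}
\begin{aligned}
& \partial_t v = 4 \Re \left( 4 \partial_z^3 v + \partial_z( v w ) - E \partial_z w \right), \\
& \partial_{\bar z} w = - 3 \partial_z v, \quad v = \bar v, \quad E \in \mathbb{R}.
\end{aligned}
\end{equation}
Here $v$ and $w$ depend on $x=(x_1,x_2)\in\mathbb{R}^2$ and $t\in\mathbb{R}$, the point $x$ is identified with $z=x_1+ix_2$, and
\[
\partial_j=\frac{\partial}{\partial x_j},\qquad \partial_z=\tfrac12(\partial_1-i\partial_2),\qquad \partial_{\bar z}=\tfrac12(\partial_1+i\partial_2).
\]

The equation goes back to Manakov \cite{M} and to Novikov and Veselov \cite{NV1}, \cite{NV2}. It is associated with the Schr\"odinger operator $-\Delta+v$, $\Delta=4\partial_z\partial_{\bar z}$, at the single energy $E$. For functions of $x_1$ and $t$ alone it turns into the KdV equation, whose solitons decay exponentially. One may ask whether a traveling wave of (\ref{NV}) can decay exponentially in every direction of the plane.

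Following \cite{N1}, \cite{KN}, we call a solution $(v,w)$ an \emph{exponentially localized soliton} if, for some $c\in\mathbb{R}^2$ and $\alpha>0$,
\begin{equation}
\label{soliton}
\begin{aligned}
& v(x,t)=V(x-ct),\quad V\in C^3(\mathbb{R}^2),\\
& \partial_1^{j_1}\partial_2^{j_2}V(x)=O(e^{-\alpha|x|})\ \text{ as } |x|\to\infty,\quad j_1+j_2\leqslant 3,\\
& w(\cdot,t)\in C(\mathbb{R}^2),\quad w(x,t)\to0\ \text{ as } |x|\to\infty,\quad t\in\mathbb{R}.
\end{aligned}
\end{equation}
The derivatives of $w(\cdot,t)$ in (\ref{NV}) may be understood as distributions.

\begin{theorem}
\label{main}
Suppose that $E\neq0$ and that $(v,w)$ satisfies (\ref{NV}) and (\ref{soliton}). Then $v\equiv0$ and $w\equiv0$.
\end{theorem}

For $E>0$ this theorem is due to Novikov \cite{N1}, who deduced it from a theorem on transparent potentials \cite{GN}. For $E<0$ it is the main result of Kazeykina and Novikov \cite{KN}. Their proof rests on inverse scattering at fixed energy, and its main difficulty is to exclude exceptional points, where the Faddeev eigenfunctions may fail to exist. It uses the time evolution of the scattering data, a modified Fredholm determinant, real analyticity of the determinant and of the data, three $\bar\partial$-equations, and a factorization lemma. Kazeykina \cite{K} later treated $C^4$ solitons decaying like $|x|^{-3-\varepsilon}$, with corresponding decay of derivatives, for all $E\ne0$. Her argument dispenses with real analyticity. It keeps the determinant and the $\bar\partial$-theory, and adds a second family of eigenfunctions and scattering data.

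The contribution of this note is a proof of Theorem \ref{main} that needs none of this theory and has no case distinctions. Its tools are Gronwall's inequality, the Neumann series, the Hausdorff--Young inequality and Liouville's theorem. For a traveling wave, the Schr\"odinger equation is part of a compatible pair of linear ordinary differential systems, one in $x_1$ and one in $x_2$ (Section \ref{linear_section}). We can therefore construct an eigenfunction on a line far from the origin, where the potential is small, and then carry it over the whole plane by solving a linear Cauchy problem. This creates no singularities in the spectral parameter, so the question of exceptional points does not arise. The theorem is deduced in Section \ref{theorem_section} from Propositions \ref{existence} and \ref{rigidity}. The construction itself is Lemma \ref{flat}, proved in Section \ref{lemma_section}.

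Several ingredients are known. A $6\times6$ zero curvature representation of the stationary equation, with two real variables in place of $z,\bar z$, was given by Marvan and Sergyeyev \cite{MS}, who refer to \cite{RS} for the underlying substitution. System (\ref{system}) is a version of it. Liu, Wei and Yang \cite{LWY} used the ordinary differential Lax pair of a traveling wave equation to study the lumps of KP-I. The solution of the problem on a single line is the usual argument for exponential dichotomies \cite{C}. Proposition \ref{rigidity} combines a standard type of estimate for Faddeev eigenfunctions (cf.\ \cite{N2}) with the application of Liouville's theorem that also ends the proofs in \cite{KN}, \cite{K}. All of these ingredients are proved below in the form we need.

Exponential decay is essential to our method, and we do not recover the result of \cite{K} on algebraic decay. For solitons at $E>0$ decaying like $|x|^{-2}$, see \cite{G}.

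\section{The linear problem for a soliton at a fixed nonzero energy}
\label{linear_section}

Let $(v,w)$ be as in Theorem \ref{main}. We put $t=0$ and write $w=w(\cdot,0)$, $c=c_1+ic_2$. Since $\partial_tv=-2\Re(c\,\partial_zV)$, equation (\ref{NV}) becomes
\begin{equation}
\label{stationary}
\Re\,\partial_z\bigl(4\partial_z^2V+(V-E)(w+c/2)\bigr)=0,\qquad \partial_{\bar z}w=-3\partial_zV.
\end{equation}
By the second equation, $w$ is locally the sum of a holomorphic function and the Cauchy transform of a compactly supported $C^2$ function. In particular, $w\in C^1(\mathbb{R}^2)$.

\begin{statement}
\label{w_decay}
We have $w(z)=O(e^{-\alpha|z|})$ as $|z|\to\infty$.
\end{statement}

\begin{proof}
The first equation in (\ref{stationary}) can be written as
\[
(E-V)\Re\,\partial_zw=\Re\bigl(4\partial_z^3V+(w+c/2)\,\partial_zV\bigr).
\]
Since $E\neq0$ and $w$ is bounded, $\Re\,\partial_zw=O(e^{-\alpha|z|})$. By the second equation, $\partial_{\bar z}w=O(e^{-\alpha|z|})$ as well. For $\nu\in\mathbb{C}$ with $|\nu|=1$,
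\[
\frac{d}{ds}\Re\bigl(\bar\nu\,w(z+s\nu)\bigr)=\Re\bigl(\partial_zw+\bar\nu^2\partial_{\bar z}w\bigr)(z+s\nu).
\]
Take $\nu=e^{\pm i\pi/4}z/|z|$, so that $|z+s\nu|\geqslant|z|+s/\sqrt2$ for $s\geqslant0$. Integrating over $s\geqslant0$ and using $w\to0$, we get $\Re(\bar\nu w(z))=O(e^{-\alpha|z|})$ for two orthogonal directions $\nu$.
\end{proof}

Put
\[
u=\frac{V-E}{4},\qquad \omega=\frac w4+\frac c8,\qquad F=u_{zz}+u\omega,
\]
where the subscripts $z,\bar z$ denote derivatives. Then $u$ is real, $F\in C^1$, and (\ref{stationary}) reads
\begin{equation}
\label{reduced}
\partial_zF+\partial_{\bar z}\bar F=0,\qquad \omega_{\bar z}=-3u_z.
\end{equation}
For a parameter $\sigma\in\mathbb{C}$, consider the following system for six complex functions $\Psi=(\psi,p,\tilde p,q,\tilde q,\chi)$:
\begin{equation}
\label{system}
\begin{aligned}
\partial_z\psi&=p, & \partial_{\bar z}\psi&=\tilde p,\\
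\partial_zp&=q, & \partial_{\bar z}p&=u\psi,\\
\partial_z\tilde p&=u\psi, & \partial_{\bar z}\tilde p&=\tilde q,\\
\partial_zq&=\chi-\omega p, & \partial_{\bar z}q&=u_z\psi+up,\\
\partial_z\tilde q&=u_{\bar z}\psi+u\tilde p, & \partial_{\bar z}\tilde q&=\sigma\psi-\chi-\bar\omega\tilde p,\\
\partial_z\chi&=\sigma p-(\bar F\psi-u_{\bar z}\tilde p+u\tilde q),\qquad & \partial_{\bar z}\chi&=F\psi-u_zp+uq.
\end{aligned}
\end{equation}
This is the first order form of the pair of equations
\[
\psi_{z\bar z}=u\psi,\qquad (\partial_z^3+\omega\partial_z+\partial_{\bar z}^3+\bar\omega\partial_{\bar z})\psi=\sigma\psi.
\]

A system $\partial_j\Psi=M_j(x)\Psi$, $j=1,2$, with $C^1$ matrices $M_j$ is called \emph{compatible} if
\begin{equation}
\label{curvature}
\partial_2M_1+M_1M_2=\partial_1M_2+M_2M_1.
\end{equation}
In other words, the two mixed derivatives of $\Psi$, computed by means of the system, agree identically in $\Psi$. This may equally be checked with $\partial_z,\partial_{\bar z}$ in place of $\partial_1,\partial_2$.

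\begin{statement}
\label{compatible}
System (\ref{system}) is compatible for every $\sigma\in\mathbb{C}$.
\end{statement}

\begin{proof}
In each row, apply $\partial_{\bar z}$ to the left equation and $\partial_z$ to the right one, and substitute from (\ref{system}). In the first three rows the two results coincide; they equal $u\psi$, $u_z\psi+up$ and $u_{\bar z}\psi+u\tilde p$, respectively. In the fourth and fifth rows, since $\omega_{\bar z}=-3u_z$,
\begin{align*}
\partial_{\bar z}(\chi-\omega p)&=(F-u\omega)\psi+2u_zp+uq=\partial_z(u_z\psi+up),\\
\partial_z(\sigma\psi-\chi-\bar\omega\tilde p)&=(\bar F-u\bar\omega)\psi+2u_{\bar z}\tilde p+u\tilde q=\partial_{\bar z}(u_{\bar z}\psi+u\tilde p).
\end{align*}
In the last row,
\begin{align*}
\partial_{\bar z}\bigl(\sigma p-(\bar F\psi-u_{\bar z}\tilde p+u\tilde q)\bigr)&=\sigma u\psi-(\partial_{\bar z}\bar F)\psi-u(\sigma\psi-\chi),\\
\partial_z(F\psi-u_zp+uq)&=(\partial_zF)\psi+u\chi,
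\end{align*}
and these are equal by (\ref{reduced}).
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{theorem_section}

We first show that a soliton has eigenfunctions which are holomorphic in the spectral parameter (Proposition \ref{existence}), and then that only the zero potential has such eigenfunctions (Proposition \ref{rigidity}). The first step uses the following general lemma, proved in Section \ref{lemma_section}.

\begin{lemma}
\label{flat}
Let the $n\times n$ matrices $A_1(\lambda)$, $A_2(\lambda)$ and the vector $h(\lambda)\in\mathbb{C}^n$ be holomorphic in a domain $D\subset\mathbb{C}$, with $A_1h=A_2h=0$. Let $Q_1,Q_2$ be $C^1$ matrix functions on $\mathbb{R}^2$ with $|Q_j(x)|\leqslant Ce^{-\beta(|x_1|+|x_2|)}$, $\beta>0$. Suppose that the system
\begin{equation}
\label{general}
\partial_j\Phi=\bigl(A_j(\lambda)+Q_j(x)\bigr)\Phi,\qquad j=1,2,
\end{equation}
is compatible for every $\lambda\in D$. Then it has a solution $\Phi(x,\lambda)$, of class $C^1$ in $x\in\mathbb{R}^2$ and holomorphic in $\lambda\in D$, such that for each $\lambda$ the difference $\Phi(x,\lambda)-h(\lambda)$ decays exponentially as $|x|\to\infty$.
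\end{lemma}

For $\lambda\in\mathbb{C}\setminus\{0\}$ put
\[
\kappa=-\frac{E}{4\lambda},\qquad k=\bigl(\lambda+\kappa,\ i(\lambda-\kappa)\bigr)\in\mathbb{C}^2.
\]
With the bilinear dot product, $k\cdot x=\lambda z+\kappa\bar z$ and $k\cdot k=-E$.

\begin{proposition}
\label{existence}
Under the assumptions of Theorem \ref{main} there is a function $\mu(x,\lambda)$, of class $C^2$ in $x\in\mathbb{R}^2$ and holomorphic in $\lambda\in\mathbb{C}\setminus\{0\}$, such that for each $\lambda$
\begin{equation}
\label{mu}
\Delta\mu+2k\cdot\nabla\mu=V\mu,\qquad \mu(\cdot,\lambda)-1\in L^1(\mathbb{R}^2)\cap L^\infty(\mathbb{R}^2).
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{soliton}) and Statement \ref{w_decay}, the coefficients of (\ref{system}) differ by $O(e^{-\alpha|x|})$ from those of the same system with $u,\omega$ replaced by the constants $u_0=-E/4$, $\omega_0=c/8$. The differences are of class $C^1$ and do not involve $\sigma$. Take
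\[
\sigma=\lambda^3+\omega_0\lambda+\kappa^3+\bar\omega_0\kappa,\qquad
h=(1,\ \lambda,\ \kappa,\ \lambda^2,\ \kappa^2,\ \lambda^3+\omega_0\lambda).
\]
Since $\lambda\kappa=u_0$, the function $e^{k\cdot x}h$ solves the system with constant coefficients. The substitution $\Psi=e^{k\cdot x}\Phi$ therefore brings (\ref{system}) to the form (\ref{general}), with $A_1h=A_2h=0$, $D=\mathbb{C}\setminus\{0\}$ and $\beta=\alpha/2$. It changes the matrices only by constant multiples of the identity, so the new system is compatible by Statement \ref{compatible}.

Let $\mu$ be the first component of the solution given by Lemma \ref{flat}. Then $\mu-1$ decays exponentially. By the first two rows of (\ref{system}), the function $\psi=e^{k\cdot x}\mu$ is of class $C^2$ and satisfies $\Delta\psi=(V-E)\psi$. This is the equation in (\ref{mu}).
\end{proof}

\begin{proposition}
\label{rigidity}
Let $E\in\mathbb{R}\setminus\{0\}$ and $V\in C(\mathbb{R}^2)\cap L^{3/2}(\mathbb{R}^2)$. If a function $\mu$ with the properties listed in Proposition \ref{existence} exists, then $V\equiv0$.
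\end{proposition}

\begin{proof}
Taking the Fourier transform in (\ref{mu}), we get
\[
P(\xi)\,\widehat{(\mu-1)}(\xi)=\widehat{V\mu}(\xi),\qquad P(\xi)=-|\xi|^2+2ik\cdot\xi.
\]
Write $k=a+ib$ with $a,b\in\mathbb{R}^2$. Then $a\cdot b=0$ and $|b|^2-|a|^2=E$. As $\lambda\to0$ or $\lambda\to\infty$ we have $|k|\to\infty$, so $|b|\to\infty$ and eventually $|a|\geqslant|b|/2>0$. For such $\lambda$, in orthonormal coordinates with $b=(|b|,0)$,
\begin{align*}
|P(\xi)|^2&=(|\xi|^2+2|b|\xi_1)^2+4|a|^2\xi_2^2\\
&\geqslant\tfrac14\bigl((|\xi|^2+2|b|\xi_1)^2+4|b|^2\xi_2^2\bigr)=\tfrac14|\xi|^2|\xi+2b|^2.
\end{align*}
The integral of $(|\xi||\xi+2b|)^{-3/2}$ over $\mathbb{R}^2$ converges, and by scaling it is a constant times $|b|^{-1}$. Fourier inversion and the H\"older and Hausdorff--Young inequalities now give
\[
\|\mu-1\|_{L^\infty}\leqslant C\|1/P\|_{L^{3/2}}\|\widehat{V\mu}\|_{L^3}\leqslant C'|b|^{-2/3}\|V\|_{L^{3/2}}\bigl(1+\|\mu-1\|_{L^\infty}\bigr)
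\]
with absolute constants $C,C'$. The left-hand side is finite, so it tends to zero as $\lambda\to0$ and as $\lambda\to\infty$. For fixed $x$, the function $\mu(x,\cdot)$ thus extends to an entire function which tends to $1$ at infinity. By Liouville's theorem $\mu\equiv1$, and (\ref{mu}) gives $V\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{existence} and \ref{rigidity} give $v\equiv0$. For each $t$, the function $w(\cdot,t)$ is then entire by (\ref{NV}) and tends to zero at infinity. Hence $w\equiv0$.
\end{proof}

\section{Proof of Lemma \ref{flat}}
\label{lemma_section}

In Steps 1 and 2 the parameter $\lambda$ is fixed, and constants may depend on it and on the weight $\delta$ introduced below. Put $M_j=A_j+Q_j$.

A solution of $\partial_1\Phi=M_1\Phi$ on one horizontal line extends uniquely to a solution of (\ref{general}) on $\mathbb{R}^2$. Indeed, extend it by solving $\partial_2\Phi=M_2\Phi$ on the vertical lines. By (\ref{curvature}), the function $\rho=\partial_1\Phi-M_1\Phi$ satisfies $\partial_2\rho=M_2\rho$. It vanishes on the initial line, and hence everywhere.

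Call $\delta\in(-\beta,\beta)$ \emph{admissible} if no eigenvalue of $A_1$ has real part $-\delta$. This excludes at most $n$ values. Let $X_\delta$ be the Banach space of continuous functions $f\colon\mathbb{R}\to\mathbb{C}^n$ with finite norm $\|f\|_\delta=\sup_se^{\delta s}|f(s)|$. For admissible $\delta$ and $g\in X_\delta$, the equation $f'=A_1f+g$ has exactly one solution in $X_\delta$, namely
\[
(Gg)(s)=\int_{-\infty}^se^{(s-r)A_1}\Pi_-g(r)\,dr-\int_s^{\infty}e^{(s-r)A_1}\Pi_+g(r)\,dr.
\]
Here $\Pi_-$ and $\Pi_+$ are the spectral projections of $A_1$ for the eigenvalues with real part less than $-\delta$ and greater than $-\delta$, respectively. The operator $G$ is bounded on $X_\delta$.

\medskip
\noindent\textbf{Step 1.} \emph{For each admissible $\delta$, system (\ref{general}) has exactly one solution $\Phi_\delta$ with $\Phi_\delta(\cdot,0)-h\in X_\delta$. It satisfies}
\begin{equation}
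\label{bound}
|\Phi_\delta(x)-h|\leqslant Ce^{-\delta x_1-\beta|x_2|},\qquad x\in\mathbb{R}^2.
\end{equation}

Since $A_jh=0$, the system for $f=\Phi-h$ is
\begin{equation}
\label{f_system}
\partial_jf=(A_j+Q_j)f+Q_jh,\qquad j=1,2.
\end{equation}
The functions $A_2+Q_2$ and $e^{\delta x_1}Q_2h$ are bounded on $\mathbb{R}^2$. Gronwall's inequality on vertical lines therefore gives, for every solution,
\begin{equation}
\label{gronwall}
\|f(\cdot,y')\|_\delta\leqslant e^{C|y-y'|}\bigl(1+\|f(\cdot,y)\|_\delta\bigr),\qquad y,y'\in\mathbb{R}.
\end{equation}
So if $f(\cdot,y)\in X_\delta$ for one $y$, then this holds for all $y$.

Choose $R>0$ such that $\|G\|\sup_s|Q_1(s,y)|\leqslant1/2$ for $|y|\geqslant R$. On the line $x_2=y$, and for functions in $X_\delta$, equation (\ref{f_system}) with $j=1$ is equivalent to
\begin{equation}
\label{integral}
f=G\bigl(Q_1(\cdot,y)f+Q_1(\cdot,y)h\bigr).
\end{equation}
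For $|y|\geqslant R$, the Neumann series shows that (\ref{integral}) has a unique solution $f^y\in X_\delta$, and that
\begin{equation}
\label{far}
\|f^y\|_\delta\leqslant2\|G\|\,\|Q_1(\cdot,y)h\|_\delta\leqslant Ce^{-\beta|y|}.
\end{equation}
Hence a solution $\Phi$ has $\Phi(\cdot,0)-h\in X_\delta$ if and only if $\Phi(\cdot,R)=h+f^R$. There is exactly one such solution. By (\ref{gronwall}) and the uniqueness in (\ref{integral}), it satisfies $\Phi(\cdot,y)=h+f^y$ for all $y\geqslant R$ and also for all $y\leqslant-R$. Now (\ref{bound}) follows from (\ref{far}) for $|x_2|\geqslant R$, and from (\ref{gronwall}) for $|x_2|\leqslant R$.

\medskip
\noindent\textbf{Step 2.} \emph{The solution $\Phi=\Phi_\delta$ does not depend on $\delta$, and $\Phi-h$ decays exponentially.}

Step 1 applies also with the zero vector in place of $h$. Its uniqueness assertion then shows that a solution of (\ref{general}) which is $O(e^{-\beta|x_1|})$ on the $x_1$-axis vanishes identically. The assumptions of the lemma are symmetric in $x_1$ and $x_2$, so a solution which is $O(e^{-\beta|x_2|})$ on the $x_2$-axis vanishes too. By (\ref{bound}), the difference $\Phi_\delta-\Phi_{\delta'}$ is such a solution. Thus $\Phi_\delta=\Phi_{\delta'}$ for all admissible $\delta,\delta'$.

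Choose $\delta>0$ such that both $\delta$ and $-\delta$ are admissible. The two estimates (\ref{bound}) together give $|\Phi(x)-h|\leqslant Ce^{-\delta|x_1|-\beta|x_2|}$.

\medskip
\noindent\textbf{Step 3.} \emph{The solution $\Phi$ is holomorphic in $\lambda$.}

Fix $\lambda_0\in D$, and take $\delta$, $G$ and $R$ as above for $\lambda=\lambda_0$. The number $\delta$ remains admissible for $\lambda$ near $\lambda_0$. For such $\lambda$, the restriction $f$ of $\Phi(\cdot,\lambda)-h(\lambda)$ to the line $x_2=R$ lies in $X_\delta$, and so it satisfies
\[
f=G\bigl(A_1(\lambda)-A_1(\lambda_0)+Q_1(\cdot,R)\bigr)f+G\bigl(Q_1(\cdot,R)h(\lambda)\bigr).
\]
The operator acting on $f$ on the right is holomorphic in $\lambda$, and near $\lambda_0$ its norm is at most $3/4$. The Neumann series converges uniformly, so $f$ is holomorphic in $\lambda$ with values in $X_\delta$. Finally, $\Phi(x,\lambda)$ is obtained from $h(\lambda)+f(x_1)$ by solving, along a vertical segment, a linear ordinary differential equation with coefficients holomorphic in $\lambda$. It is therefore holomorphic near $\lambda_0$ for every $x$. \qed

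\begin{thebibliography}{LWY}

\bibitem[C]{C} W.A. Coppel, \emph{Dichotomies in Stability Theory}, Lecture Notes in Math. 629, Springer, 1978.

\bibitem[G]{G} P.G. Grinevich, The scattering transform for the two-dimensional Schr\"odinger operator with a potential that decreases at infinity at fixed nonzero energy, Russian Math. Surveys 55(6) (2000), 1015--1083.

\bibitem[GN]{GN} P.G. Grinevich, R.G. Novikov, Transparent potentials at fixed energy in dimension two. Fixed-energy dispersion relations for the fast decaying potentials, Commun. Math. Phys. 174 (1995), 409--446.

\bibitem[K]{K} A.V. Kazeykina, Absence of solitons with sufficient algebraic localization for the Novikov--Veselov equation at nonzero energy, Funct. Anal. Appl. 48(1) (2014), 24--35; arXiv:1201.2758.

\bibitem[KN]{KN} A.V. Kazeykina, R.G. Novikov, Absence of exponentially localized solitons for the Novikov--Veselov equation at negative energy, arXiv:1102.0692 (2011).

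\bibitem[LWY]{LWY} Y. Liu, J. Wei, W. Yang, Uniqueness of lump solutions of KP-I equation, arXiv:2309.01048 (2023).

\bibitem[M]{M} S.V. Manakov, The inverse scattering method and two-dimensional evolution equations, Uspekhi Mat. Nauk 31(5) (1976), 245--246.

\bibitem[MS]{MS} M. Marvan, A. Sergyeyev, Recursion operator for the stationary Nizhnik--Veselov--Novikov equation, J. Phys. A: Math. Gen. 36 (2003), L87--L92; arXiv:nlin/0210028.

\bibitem[N1]{N1} R.G. Novikov, Absence of exponentially localized solitons for the Novikov--Veselov equation at positive energy, Phys. Lett. A 375(9) (2011), 1233--1235; arXiv:1010.0770.

\bibitem[N2]{N2} R.G. Novikov, The inverse scattering problem on a fixed energy level for the two-dimensional Schr\"odinger operator, J. Funct. Anal. 103 (1992), 409--463.

\bibitem[NV1]{NV1} S.P. Novikov, A.P. Veselov, Finite-zone, two-dimensional, potential Schr\"odinger operators. Explicit formula and evolution equations, Sov. Math. Dokl. 30 (1984), 588--591.

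\bibitem[NV2]{NV2} S.P. Novikov, A.P. Veselov, Finite-zone, two-dimensional Schr\"odinger operators. Potential operators, Sov. Math. Dokl. 30 (1984), 705--708.

\bibitem[RS]{RS} C. Rogers, W.K. Schief, \emph{B\"acklund and Darboux Transformations. Geometry and Modern Applications in Soliton Theory}, Cambridge University Press, 2002.

\end{thebibliography}

\end{document}
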